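\documentclass[11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[authoryear,round]{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\W}{\mathbb{W}}
\DeclareMathOperator{\Top}{top}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{\textbf{Successive Incentives Paid in Shares}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how to divide the value of a process driven by hidden investments when the budget must balance and nobody can be fined. We show that one simple format is always enough. Each agent is issued ranked shares on the basis of her own record, and the final value is divided in proportion to the shares of highest rank. Every equilibrium of every reward rule is reproduced, with the same expected payoffs, by a rule of this kind, whatever the network of agents, their technologies, or their information. More generally, we obtain a sufficient statistic principle for teams without a budget breaker. We then solve two design problems. For a chain of heterogeneous agents, we characterize the unique optimal investments and show that equal split owes its optimality to symmetry. For branching processes, we find the threshold above which self-financed rewards can reach a positive fraction of a large population, and the exact limit of optimal welfare per head.
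\end{abstract}

\textit{JEL} Classification: C70, D82, D86, M52

\newpage

\section{Introduction}

Why real incentive schemes are so much simpler than those theory allows is an old question in economics \citep[e.g.,][]{HH87}. When a principal can absorb any surplus or deficit, part of the answer is the sufficient statistic principle: an agent's pay need only depend on the evidence about her own conduct \citep{H79,H82}. But many undertakings have no such principal. Successive inventors, the members of a start-up, the recruits of a referral campaign and the miners of a blockchain are paid out of the value they create together. What one of them receives is lost to the others, and what is available to reward an early contributor depends on people who have not yet acted. Their contracts cannot be written one at a time.

\citet{GHMO} study this problem for a chain of identical agents, in which each success adds one unit of value and brings in the next agent. Under a convexity assumption, they show that it is socially optimal to let each successful agent keep one unit. They conclude that simple short-run incentives serve long-run goals. Our aim is to determine how far this conclusion reaches. We allow agents to differ, to have many actions and results, to work in parallel, to recruit several successors, and to see any part of the past. The final value may depend on their results in any way.

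The conclusion fails at this level of generality if rewards are fixed in cash. Our main result, Theorem~\ref{TH:shares}, shows that it always holds if they are fixed in \textit{shares}. Under a share rule, each agent receives a number of shares of some rank. Both are determined by her own record, that is, by what she saw and what she achieved. When the process ends, its value is divided pro rata among the highest-ranking shares. We prove that any equilibrium of any reward rule is an equilibrium of a share rule, with the same expected payoff for every agent. Hence share rules are optimal for welfare, for the initiator, and for any other objective based on investments and expected payoffs. No concavity, convexity or first-order approach is involved. The theorem also covers teams with continuous and correlated signals, where an agent's record can be any sufficient statistic for her action. It thus restores Holmstr\"om's principle when there is no budget breaker.

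When past results are public, the issue has a closed form. Theorem~\ref{TH:solvency} shows that a profile can be supported exactly when no agent is promised more than the current valuation of the process. It is then supported by issuing shares at their current price.

We use these results to find optimal rules. Theorem~\ref{TH:chain} characterizes the unique welfare-maximizing equilibrium in a chain of heterogeneous agents. It is governed by a shadow price of funds that never falls, and that rises only at an agent whose shares outrank all earlier ones. Letting agents keep what they create is optimal if and only if a certain ratio happens to be the same for all of them.

Theorem~\ref{TH:branching} treats processes that branch, as in social mobilization. A single index, computed from one agent's incentive problem, separates two regimes. If it is negative, the expected number of participants is bounded under every rule. If it is positive, optimal welfare is proportional to the population, and we determine the constant. The process then takes off with the highest probability that the technology permits. The requirement that the budget balance in every outcome reduces, in the limit, to a constraint on averages. In an example, equal split yields bounded welfare while share rules approach the unbounded first best.

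After discussing related work, we present the model in Section~\ref{SEC:model}. Section~\ref{SEC:structural} contains the two structural theorems. Section~\ref{SEC:chain} deals with chains and Section~\ref{SEC:branching} with branching processes. Section~\ref{SEC:conclusions} concludes. Three auxiliary lemmas are proved in an appendix.

\paragraph{Related literature}

Our starting point is \citet{GHMO}, which builds on the model of evolving hierarchies of \citet{HMO22}. Both papers consider identical agents on a line. Other work on partnerships seeks efficiency through fines or through the observation of earlier actions \citep{LM93,S99}, or studies sequential tasks financed by a principal \citep{W06}. The division of profit between early and late innovators is the subject of \citet{GS95}.

The closest antecedent of Theorem~\ref{TH:shares} is \citet{GHC}. They consider finitely many agents who work simultaneously on independent binary tasks, with convex costs and a fixed budget. They show that every maximal effort profile is implemented by a ``Luce contract'', which divides the budget by priorities and weights. That format is theirs. We show that it covers all equilibria, with arbitrary actions and signals, random participation, and a budget that is itself the output of the process. With a fixed budget, \citet{K23} derives optimal contests from likelihood ratios, and \citet{WZ26} rank monitoring structures.

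The mathematics behind Theorem~\ref{TH:shares} concerns reduced forms in the sense of \citet{B91}. With finitely many outcomes, the fact that proportional rules and their limits generate all feasible marginals is known in several guises. These include matrix scaling \citep{Si64}, weighted values \citep{MSS92}, fractional matching \citep{AZM18} and stochastic choice \citep{AR22}. \citet{DKQ} obtain a related representation by random scores for independent finite types. Our convergence argument follows an idea of \citet{C75}. What we add is an exact and unique representation by measurable ranks and weights for general correlated records, and its consequence for incentives.

The cumulative multipliers in Theorem~\ref{TH:chain} are familiar from recursive contracts \citep{MM19}. Theorem~\ref{TH:branching} relates to work on referral rewards \citep{KR05,P11,LSV17,N26} and on controlled branching \citep{MX12}. Our question differs in that recruiting effort is hidden, rewards must come from the realized value, and we optimize over all rules.

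\section{Preliminaries}\label{SEC:model}

We first describe a general partnership and then the sequential case that is our main interest.

There is a countable set of \textbf{agents} and a measurable space $\Omega$ of \textbf{outcomes}. An outcome $\omega$ determines a finite nonempty set $N(\omega)$ of \textbf{participants} and a \textbf{value} $V(\omega)\ge0$. It also determines a \textbf{record} $r_i(\omega)\in R_i$ for each participant $i$. The measurable spaces $R_i$ are disjoint, and $R$ is their union. All these maps are measurable. Each agent chooses a strategy $x_i$. A \textbf{profile} $x$ induces a distribution $\Prob_x$ on $\Omega$ and a finite expected cost $C_i(x)\ge 0$ for each agent.

A \textbf{rule} $f$ consists of measurable rewards $f_i:\Omega\to\mathbb{R}_{\ge0}$ such that $f_i=0$ when $i\notin N$ and $\sum_if_i=V$. Agent $i$'s payoff is $\E_x[f_i]-C_i(x)$, and \textbf{welfare} is $\W(x)=\E_x[V]-\sum_iC_i(x)$. The rule $f$ \textbf{supports} $x$ if $x$ is a Nash equilibrium under these payoffs. A profile supported by some rule is an \textbf{equilibrium profile}.

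\begin{definition}
A \textbf{share rule} is given by measurable functions $\kappa:R\to\mathbb{R}$, the \textbf{rank}, and $s:R\to(0,\infty)$, the \textbf{number of shares}. Let $\Top(\omega)$ be the set of participants with the highest $\kappa(r_i(\omega))$. Agents outside this set get nothing, and each $i\in\Top(\omega)$ gets
\[
f_i(\omega)=V(\omega)\,\frac{s(r_i(\omega))}{\sum_{j\in\Top(\omega)}s(r_j(\omega))}.
\]
\hfill$\circ$
\end{definition}

A \textbf{successive process} is a partnership of the following kind. A \textbf{history} is a finite sequence of \textbf{results} from a countable set $Y$, and the process starts at the empty history $\emptyset$. At each nonterminal history $h$, a specified agent $i$ moves. She has not moved before, and the first mover is the \textbf{initiator}. The mover observes a signal $\sigma=\sigma(h)$ and chooses a hidden action $a$ at cost $c_i(a,\sigma)\ge0$. Result $y$ then occurs with probability $\pi_i(y\mid a,\sigma)$, and the history becomes $hy$. A strategy maps signals to actions. From every history and under every profile, the process ends with probability one. Outcomes are terminal histories, participants are the agents who have moved, and the record of agent $i$ is $(i,\sigma,y)$. This covers chains, trees, arbitrary networks of prerequisites and, through uninformative signals, simultaneous moves.

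\begin{example}[Examples of share rules]\label{EX:rules}
In the chain of \citet{GHMO}, the results are success and failure. Agents $0,1,\dots$ move until one fails, and $V$ is one plus the number of successes. Give failures rank $0$ and successes rank $1$. If a success earns two shares for the initiator and one for anybody else, we obtain their \textit{equal split} rule. If the number of shares halves at regular intervals, we obtain a schedule like that of Bitcoin. If instead a success of agent $i$ has rank $i+1$, the last successful agent takes everything. \hfill$\circ$
\end{example}

\begin{example}[Cash is not enough]\label{EX:cash}
Three agents move in turn until one fails. The value is $1$ if all succeed and $0$ otherwise. Succeeding with probability $q\in[0,1/2]$ costs $q^2$. Suppose that the reward of everyone but the initiator must be a function of her own record. The second agent's success may be followed by a failure, so she cannot be paid for it. She does not invest, and welfare is zero. If each success earns one share, all three invest and welfare is positive. \hfill$\circ$
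\end{example}

Outside successive processes, we need to say when a record contains all the evidence about an agent.

\begin{definition}
Records are \textbf{sufficient} at $x$ if, for each agent $i$ and strategy $x_i'$, there is a measurable $L:R\to\mathbb{R}_{\ge0}$ such that $\Prob_{(x_i',x_{-i})}$ has density $L(r_i)$ with respect to $\Prob_x$ on the event $\{i\in N\}$. \hfill$\circ$
\end{definition}

Finally, a profile $x$ is \textbf{regular} if the following two conditions hold.
\begin{itemize}
\item[(R1)] $\E_x[V(1+\log|N|)]<\infty$.
\item[(R2)] There is a probability measure $\nu$ on $R$ such that, for all $i\ne j$, the law of $(r_i,r_j)$ on the event $\{i,j\in N\}$ is absolutely continuous with respect to $\nu\otimes\nu$.
\end{itemize}
Condition (R2) is automatic when $R$ is countable, and so in every successive process. Condition (R1) holds for every profile in \citet{GHMO}.

\begin{example}[Teams with continuous signals]\label{EX:teams}
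Let finitely many agents choose actions $a_i$ simultaneously, and let $V$ be any nonnegative integrable function of their signals $y_i$. If the signals are independent, and $y_i$ has a positive density that depends only on $a_i$, then the records $r_i=y_i$ are sufficient. If $y$ is normal with mean $a$ and a fixed nonsingular covariance matrix $\Sigma$, then the records $r_i=(\Sigma^{-1}y)_i$ are sufficient. In both cases the profile is regular. \hfill$\circ$
\end{example}

\section{Structural results}\label{SEC:structural}

In Subsection~\ref{SUB:shares}, we show that share rules can replace all other rules. In Subsection~\ref{SUB:solvency}, we compute the shares when the history is public.

\subsection{Share rules suffice}\label{SUB:shares}

Call two rules $f$ and $f'$ \textbf{equivalent} at $x$ if they give each agent the same expected reward conditional on her record. That is, for each agent $i$ and each bounded measurable $\psi:R\to\mathbb{R}$,
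\begin{equation}\label{EQ:equiv}
\E_x[f_i\,\psi(r_i)]=\E_x[f_i'\,\psi(r_i)],
\end{equation}
where both products are zero when $i\notin N$. Equivalent rules give the same payoffs at $x$. By monotone convergence, \eqref{EQ:equiv} extends to all nonnegative measurable $\psi$.

\begin{theorem}\label{TH:shares}
Let $x$ be a regular profile and $f$ any rule.
\begin{enumerate}
\item[(a)] There is a share rule $f^*$ that is equivalent to $f$ at $x$. Any two such share rules agree $\Prob_x$-almost surely.
\item[(b)] Suppose that $f$ supports $x$. If the partnership is a successive process, or if records are sufficient at $x$, then $f^*$ can be chosen to support $x$.
\end{enumerate}
\end{theorem}

We prepare the proof with two propositions. Let $\mu$ be the finite measure with density $V$ with respect to $\Prob_x$. All rules pay zero where $V=0$, so a rule is described by its fractions $\alpha_i=f_i/V$, which are defined $\mu$-almost everywhere. For a bounded measurable $\theta:R\to\mathbb{R}$, the share rule with a single rank and $s=e^\theta$ has fractions
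\[
\alpha_i^\theta=\frac{e^{\theta(r_i)}}{\sum_{j\in N}e^{\theta(r_j)}}\qquad\text{for }i\in N.
\]

\begin{proposition}[Every rule is equivalent to a limit of single-rank rules]\label{PR:limit}
Let $x$ satisfy (R1) and let $f$ have fractions $\alpha$. There are bounded measurable functions $\theta_n$ such that $\alpha^{\theta_n}$ converges $\mu$-almost everywhere to the fractions $\alpha^*$ of a rule that is equivalent to $f$ at $x$.
\end{proposition}

\begin{proof}
Define
\[
\Phi(\theta)=\int\Big(\log\sum_{j\in N}e^{\theta(r_j)}-\sum_{j\in N}\alpha_j\theta(r_j)\Big)\,d\mu .
\]
The integrand lies between $0$ and $\log|N|+2\sup|\theta|$. Hence $\Phi$ is nonnegative and, by (R1), finite. Choose $\theta_n$ with $\Phi(\theta_n)\to\inf\Phi$.

The terms that are linear in $\theta$ cancel in the following difference, and $-\log u\ge1-u$ gives
\[
\frac{\Phi(\theta)+\Phi(\theta')}{2}-\Phi\Big(\frac{\theta+\theta'}{2}\Big)
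=-\int\log\sum_{j\in N}\sqrt{\alpha_j^\theta\alpha_j^{\theta'}}\,d\mu
\ge\frac12\int\sum_{j\in N}\Big(\sqrt{\alpha_j^\theta}-\sqrt{\alpha_j^{\theta'}}\Big)^2d\mu .
\]
With $\theta=\theta_n$ and $\theta'=\theta_m$, the left-hand side is at most $(\Phi(\theta_n)+\Phi(\theta_m))/2-\inf\Phi$, which tends to zero. Thus the vectors $\sqrt{\alpha^{\theta_n}}$ form a Cauchy sequence in $L^2(\mu;\ell^2)$. Passing to a subsequence, $\alpha^{\theta_n}$ converges almost everywhere to some $\alpha^*$. As $N$ is finite, $\sum_{j\in N}\alpha^*_j=1$.

Now fix an agent $i$ and a measurable $\psi$ with $|\psi|\le1$ that vanishes outside $R_i$. The second derivative in $t$ of $\log\sum_je^{\theta(r_j)+t\psi(r_j)}$ is a variance of $\psi$, so it is at most $1$. Therefore, for every real $t$,
\[
\inf\Phi\le\Phi(\theta_n+t\psi)\le\Phi(\theta_n)+t\int(\alpha_i^{\theta_n}-\alpha_i)\psi(r_i)\,d\mu+\frac{t^2}{2}\mu(\Omega).
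\]
By bounded convergence,
\[
0\le t\int(\alpha_i^*-\alpha_i)\psi(r_i)\,d\mu+\frac{t^2}{2}\mu(\Omega).
\]
As $t$ can be small and of either sign, the integral is zero. This is \eqref{EQ:equiv}.
\end{proof}

\begin{proposition}[Equivalent share rules coincide]\label{PR:unique}
Let $\E_x[V]<\infty$. Two share rules that are equivalent at $x$ agree $\Prob_x$-almost surely.
\end{proposition}

\begin{proof}
Let the rules be $(\kappa,s)$ and $(\kappa',s')$, with fractions $\alpha$ and $\alpha'$ and top sets $\Top$ and $\Top'$. Summing \eqref{EQ:equiv} over the agents,
\begin{equation}\label{EQ:sum}
\int\sum_{i\in N}(\alpha_i-\alpha_i')\,\psi(r_i)\,d\mu=0 .
\end{equation}
Take first $\psi=\arctan\kappa$. The integrand is the maximum of $\psi(r_i)$ over $N$ minus an average of it over $\Top'$ with positive weights. It is nonnegative, so it vanishes almost everywhere, and $\Top'\subseteq\Top$. By symmetry, $\Top=\Top'$ almost everywhere.

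Take next $\psi=s/(s+s')$. Let $S$ and $S'$ be the sums of $s(r_i)$ and $s'(r_i)$ over the common top set. As both sets of fractions sum to one, the integrand in \eqref{EQ:sum} equals
\[
\sum_{i\in\Top}\Big(\frac{s(r_i)}{S}-\frac{s'(r_i)}{S'}\Big)\Big(\frac{s(r_i)}{s(r_i)+s'(r_i)}-\frac{S}{S+S'}\Big).
\]
In each term, both factors have the sign of $s(r_i)S'-s'(r_i)S$. The integrand is therefore positive unless $\alpha=\alpha'$. Hence $\alpha=\alpha'$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:shares}]
\textsc{Part I:} \textit{Representation.}
Take $\theta_n$ and $\alpha^*$ from Proposition~\ref{PR:limit}, and $\nu$ from (R2). Lemma~\ref{LE:ranks} in the Appendix provides measurable $\kappa$ and $s$ with the following properties, for $\nu\otimes\nu$-almost all pairs $(r,r')$.
\begin{itemize}
\item If $\theta_n(r)-\theta_n(r')\to+\infty$, then $\kappa(r)>\kappa(r')$.
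\item If $\theta_n(r)-\theta_n(r')\to z\in\mathbb{R}$, then $\kappa(r)=\kappa(r')$ and $s(r)/s(r')=e^z$.
\end{itemize}
There are countably many pairs of agents. So by (R2), at $\mu$-almost every outcome, these properties hold for the records of any two distinct participants, and $\alpha^{\theta_n}\to\alpha^*$. Fix such an outcome and distinct participants $i$ and $j$ with $\alpha_i^*>0$. We have
\[
e^{\theta_n(r_i)-\theta_n(r_j)}=\alpha_i^{\theta_n}/\alpha_j^{\theta_n}.
\]
If $\alpha_j^*=0$, it follows that $\kappa(r_i)>\kappa(r_j)$. If $\alpha_j^*>0$, it follows that $\kappa(r_i)=\kappa(r_j)$ and $s(r_i)/s(r_j)=\alpha_i^*/\alpha_j^*$. Thus the share rule $f^*$ given by $(\kappa,s)$ has fractions $\alpha^*$. Together with Proposition~\ref{PR:unique}, this proves (a).

\medskip\noindent
\textsc{Part II:} \textit{Sufficient records.}
Let $x'=(x_i',x_{-i})$, and let $L$ be the corresponding density. Then
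\[
\E_{x'}[f_i^*]=\E_x[f_i^*L(r_i)]=\E_x[f_iL(r_i)]=\E_{x'}[f_i].
\]
Every unilateral deviation yields the same payoff under both rules, so $f^*$ supports $x$.

\medskip\noindent
\textsc{Part III:} \textit{Successive processes.}
Here
\begin{equation}\label{EQ:product}
\Prob_x(\omega)=\prod_{j\in N(\omega)}\pi_j(y_j\mid x_j(\sigma_j),\sigma_j),
\end{equation}
where $(j,\sigma_j,y_j)$ is the record of $j$. Call a record \textit{exposed} if its factor in \eqref{EQ:product} is zero. Replace $\kappa$ by $\arctan\kappa$, and then give all exposed records rank $-2$. This changes no reward at an outcome with $\Prob_x(\omega)>0$.

Let $x'=(x_i',x_{-i})$. On outcomes with $i\in N$ and $\Prob_x(\omega)>0$, the ratio $\Prob_{x'}(\omega)/\Prob_x(\omega)$ is a function of $r_i$. As in Part~II, these outcomes contribute equally to $\E_{x'}[f_i^*]$ and to $\E_{x'}[f_i]$. At an outcome with $\Prob_x(\omega)=0<\Prob_{x'}(\omega)$, the record of $i$ is exposed and no other record is. If there is another participant, then $f_i^*(\omega)=0$. If there is none, then $f_i^*(\omega)=V(\omega)=f_i(\omega)$. Hence $\E_{x'}[f_i^*]\le\E_{x'}[f_i]$, with equality when $x'=x$. Thus $f^*$ supports $x$.
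\end{proof}

For $n$ simultaneous agents with $k$ results each, the theorem replaces a table of $nk^n$ rewards by $nk$ ranks and $nk$ share numbers. An agent's shares need not respond to anything she did not see. All the interdependence that budget balance requires is carried by the final price of a share.

\begin{remark}[When one rank is enough]
We have $\Phi(\theta)=-\int\sum_j\alpha_j\log\alpha_j^\theta\,d\mu$, and $\Phi(\theta_n)$ is bounded. By Fatou's lemma, $\alpha_j^*>0$ almost everywhere on $\{\alpha_j>0\}$. So if $f$ gives every participant a positive reward whenever $V>0$, the equivalent share rule needs only one rank. In general, ranks cannot be dropped. By Proposition~\ref{PR:unique}, no single-rank rule is equivalent to the last rule of Example~\ref{EX:rules} at a profile with positive investments. \hfill$\circ$
\end{remark}

\subsection{Issuing shares at their current price}\label{SUB:solvency}

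A successive process is \textbf{public} if $\sigma(h)=h$. A profile then specifies an action $x(h)$ at each nonterminal history, and we omit the mover's index from $\pi$ and $c$. A rule supports $x$ \textbf{at every history} if each $x(h)$ maximizes the mover's payoff conditional on $h$. As nobody moves twice, such a rule supports $x$.

A \textbf{bonus plan} $t$ specifies a number $t_h(y)\ge0$ for each nonterminal history $h$ and result $y$. It \textbf{induces} $x$ if each $x(h)$ maximizes $\sum_y\pi(y\mid a,h)t_h(y)-c(a,h)$ over the actions $a$. The \textbf{valuation} at $h$ is the expected value that remains for those who have already moved:
\[
\Pi(h)=\E_x\big[V-\text{the bonuses of all agents who move at $h$ or later}\;\big|\;h\big].
\]
At a terminal history, $\Pi=V$.

\begin{theorem}\label{TH:solvency}
In a public process, let $x$ be such that $\E_x[V\mid h]<\infty$ for all $h$. Some rule supports $x$ at every history if and only if $x$ is induced by a bonus plan with
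\begin{equation}\label{EQ:solvent}
t_h(y)\le\Pi(hy)\quad\text{for all $h$ and $y$, with equality for $h=\emptyset$.}
\end{equation}
In that case, $x$ is supported at every history by the share rule under which the mover at $h$ obtains the fraction $t_h(y)/\Pi(hy)$ of the enterprise and all earlier holders are diluted proportionally.
\end{theorem}

\begin{proof}
Suppose that $f$ supports $x$ at every history. Let $t_h(y)$ be the expected reward of the mover at $h$, conditional on $hy$. This plan induces $x$. By budget balance, $\Pi(hy)$ is the sum of the conditional expected rewards of all agents who moved along $hy$. This gives \eqref{EQ:solvent}.

Conversely, assume \eqref{EQ:solvent}. Let $d_h(y)=t_h(y)/\Pi(hy)\in[0,1]$, where $0/0$ is read as $1$ for $h=\emptyset$ and as $0$ otherwise. If the moves along an outcome have fractions $d_0,\dots,d_k$, pay the $j$th mover
\[
V\,d_j\prod_{l=j+1}^k(1-d_l).
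\]
As $d_0=1$, these rewards sum to $V$.

For a nonterminal $h\ne\emptyset$, the definition of $\Pi$ gives
\[
\Pi(h)=\sum_y\pi(y\mid x(h),h)\,(1-d_h(y))\,\Pi(hy).
\]
Iterate this identity $n$ times. As $0\le\Pi(h')\le\E_x[V\mid h']$, the paths that have not ended after $n$ further moves contribute at most the expectation of $V$ on those paths, which tends to zero. Hence
\[
\Pi(h)=\E_x\Big[V\prod(1-d_l)\;\Big|\;h\Big],
\]
where the product runs over the moves at $h$ and later. This also holds at terminal histories. Conditional on $hy$, the mover at $h$ therefore expects $d_h(y)\Pi(hy)=t_h(y)$. So $x(h)$ is optimal.

It remains to see that this is a share rule. A move with $d=0$ earns one share of rank $0$. A move with $d=1$ earns one share of a rank one higher than any so far, starting from $1$. A move with $0<d<1$ earns $Sd/(1-d)$ shares of the currently highest rank, where $S$ is the number of such shares already issued. All of this depends only on the record $(h,y)$.
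\end{proof}

\section{Optimality}\label{SEC:chain}

We now determine the best rule for the chain of \citet{GHMO} when agents are not identical.

Agents $0,1,\dots$ move until one fails. The process starts with value $e\ge0$, and a success of agent $i$ adds $v_i\in[v_{\min},v_{\max}]$, where $v_{\min}>0$. Agent $i$ chooses her probability of success $q_i\in[0,\bar q_i)$ at cost $c_i(q_i)$, where $0<\bar q_i\le1-\varepsilon$ for a fixed $\varepsilon>0$. We assume that $c_i$ is continuously differentiable, that $c_i(0)=c_i'(0)=0$, that $c_i''>0$ on $(0,\bar q_i)$, and that $c_i'\to\infty$ at $\bar q_i$. The expected bonus needed to induce $z$ is $g_i(z)=zc_i'(z)$, and we assume that $g_i$ is convex. The original model, with a success rate $p$ such that $p''<0$, is the case $e=v_i=1$ and $c_i=p^{-1}$. Its assumption that $p/p'$ is convex implies ours.

Let $P_i=q_0\cdots q_{i-1}$ be the probability that agent $i$ moves, with $P_0=1$. Let $K_i=e+v_0+\dots+v_{i-1}$ for $i\ge1$, and $K_0=0$. Welfare and the \textbf{budget slack} from agent $i$ on are
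\[
\W(q)=e+\sum_{j\ge0}P_j\big(v_jq_j-c_j(q_j)\big),\qquad
B_i(q)=P_{i+1}K_i+\sum_{j\ge i}P_j\big(v_jq_j-g_j(q_j)\big).
\]

\begin{theorem}\label{TH:chain}
There is a unique welfare-maximizing equilibrium profile $q^*$. A profile $q$ equals $q^*$ if and only if there are an eventually constant sequence $0=\lambda_{-1}<\lambda_0\le\lambda_1\le\cdots$ and a bounded sequence $(J_i)$ such that, for each $i$,
\begin{enumerate}
\item[(a)] $J_i=\max_z\big\{z\big[(1+\lambda_i)v_i+(\lambda_i-\lambda_{i-1})K_i+J_{i+1}\big]-c_i(z)-\lambda_ig_i(z)\big\}$, and $q_i$ attains the maximum;
\item[(b)] $B_i(q)\ge0$, with equality if $\lambda_i>\lambda_{i-1}$.
\end{enumerate}
Moreover, $q^*$ is supported by a share rule with finitely many ranks. Under this rule, a successful agent $i$ obtains the fraction $P_ig_i(q_i^*)/\big(P_ig_i(q_i^*)+B_i(q^*)\big)$ of the enterprise.
\end{theorem}

\begin{proof}
\textsc{Part I:} \textit{A relaxed problem.}
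In any equilibrium, an agent $j$ with $P_{j+1}>0$ expects at least $c_j'(q_j)$ when she succeeds. The initiator expects $e+c_0'(q_0)$, because she receives $e$ when she fails. For $j\ge i$, these rewards are paid on the event that $i$ succeeds. The expectation of $V$ on that event is $P_{i+1}(e+v_0+\dots+v_{i-1})+\sum_{j\ge i}P_{j+1}v_j$. Hence $B_i(q)\ge0$ for all $i$.

Fix $m\ge1$ with $K_m>v_{\max}/\varepsilon^2$, and maximize $\W$ subject only to $B_0,\dots,B_m\ge0$. A maximum exists. Indeed, extend $c_i$ and $g_i$ to $\bar q_i$ by their limits, and let $0\cdot\infty=0$. Then $\W$ and the $B_i$ are upper semicontinuous on the compact set $\prod_i[0,\bar q_i]$, and $q=0$ is feasible. The constraint $B_0\ge0$ excludes $q_i=\bar q_i$ whenever $P_i>0$.

Now use the sequence $(P_j)$ as the variable, on the domain where $\sum_jP_jg_j(q_j)<\infty$. This domain contains all feasible points. The terms $P_jc_j(P_{j+1}/P_j)$ and $P_jg_j(P_{j+1}/P_j)$ are perspectives of convex functions, and so are convex. Thus the domain is convex, and $\W$ and the $B_i$ are finite and concave on it. The profile with $c_j'(q_j)=v_j/2$ makes every $B_i$ positive. By the Lagrange multiplier theorem for concave programs with a strictly feasible point \citep[Section~8.3]{L69}, there are $\eta_0,\dots,\eta_m\ge0$ such that every solution maximizes $\mathcal{L}=\W+\sum_i\eta_iB_i$ and satisfies $\eta_iB_i=0$. Set $\eta_i=0$ for $i>m$ and $\lambda_i=\eta_0+\dots+\eta_i$. Then
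\[
\mathcal{L}=e+\sum_{j\ge0}P_j\,\ell_j(q_j),\qquad
\ell_j(z)=z\big[(1+\lambda_j)v_j+\eta_jK_j\big]-c_j(z)-\lambda_jg_j(z).
\]

\medskip\noindent
\textsc{Part II:} \textit{Solving it.}
Let $J_i$ be the supremum of $\ell_i(q_i)+q_i\ell_{i+1}(q_{i+1})+q_iq_{i+1}\ell_{i+2}(q_{i+2})+\cdots$. These numbers are nonnegative and bounded, and they satisfy the recursion in (a). Let $\Delta_j(z)=J_j-\ell_j(z)-zJ_{j+1}\ge0$. Since $P_jJ_j\to0$, telescoping gives
\begin{equation}\label{EQ:telescope}
\mathcal{L}=e+J_0-\sum_{j\ge0}P_j\Delta_j(q_j).
\end{equation}
The objective in (a) is strictly concave. Its slope is positive at $0$ and tends to $-\infty$ at $\bar q_i$. So it has a unique maximizer $q_i^*>0$, given by
\begin{equation}\label{EQ:foc}
c_i'(q_i^*)+\lambda_ig_i'(q_i^*)=(1+\lambda_i)v_i+\eta_iK_i+J_{i+1}.
\end{equation}
The right-hand side is bounded in $i$, so $q^*$ lies in the domain. By \eqref{EQ:telescope}, it is the only maximizer of $\mathcal{L}$. It is therefore the only solution of the relaxed problem.

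For $i>m$, we have $\lambda_i=\lambda_m$ and $J_{i+1}\le(1+\lambda_m)v_{\max}(1-\varepsilon)/\varepsilon$. As $g_i'\ge c_i'$, equation \eqref{EQ:foc} yields $c_i'(q_i^*)\le v_{\max}/\varepsilon$. Hence $B_i(q^*)/P_{i+1}\ge K_i-v_{\max}/\varepsilon^2>0$, so the omitted constraints hold strictly.

Suppose that $\lambda_0=0$. Then \eqref{EQ:foc} reads $c_0'(q_0^*)=v_0+J_1$. Because $\eta_iB_i=0$ for all $i$, we also have $P_1J_1=\sum_{j\ge1}P_j(v_jq_j^*-c_j(q_j^*))$. It follows that
\[
B_0(q^*)=\sum_{j\ge1}P_j\big(c_j(q_j^*)-g_j(q_j^*)\big)<0,
\]
a contradiction. Thus $\lambda_0>0$ and $B_0(q^*)=0$, and $q^*$ satisfies (a) and (b).

\medskip\noindent
\textsc{Part III:} \textit{Support and converse.}
Give each agent $i\ge1$ the bonus $c_i'(q_i^*)$ for success and $0$ for failure. Give the initiator $e+c_0'(q_0^*)$ and $e$. This plan induces $q^*$. The valuation after a success of agent $i$ exceeds her bonus by exactly $B_i(q^*)/P_{i+1}$. After a failure, the valuation is $V$. So \eqref{EQ:solvent} holds, and Theorem~\ref{TH:solvency} gives the stated rule. No new rank is opened after agent $m$. By Part~I, $q^*$ is the unique optimal equilibrium profile.

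Finally, let $q$ satisfy (a) and (b) for some $(\lambda_i)$ and $(J_i)$, and form $\mathcal{L}$ with $\eta_i=\lambda_i-\lambda_{i-1}$. By \eqref{EQ:telescope}, $q$ maximizes $\mathcal{L}$. Hence $\W(q^*)\le\mathcal{L}(q^*)\le\mathcal{L}(q)=\W(q)$. As $q$ is feasible for the relaxed problem, $q=q^*$.
\end{proof}

The number $\lambda_i$ is the shadow price of the funds spent on agent $i$. It can rise only where $B_i=0$, that is, at an agent whose success leaves nothing to her predecessors.

The analogue of equal split is the \textbf{piece rate}, which pays $v_i$ to each successful agent $i$ and also pays $e$ to the initiator.

\begin{corollary}[Optimality of the piece rate]\label{CO:piece}
Let $q$ be the profile supported by the piece rate, so that $c_i'(q_i)=v_i$. Let $S_i=\sum_{j\ge i}(P_j/P_i)(v_jq_j-c_j(q_j))$ be the welfare created from agent $i$ on. Then $q=q^*$ if and only if the ratio $S_{i+1}/\big(q_ic_i''(q_i)\big)$ is the same for all $i$.
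\end{corollary}

\begin{proof}
Here $g_i(q_i)=v_iq_i$. So $B_0=0$, and $B_i>0$ for $i\ge1$. Condition (b) thus holds exactly when $\lambda_i$ is a constant $\lambda>0$. If (a) holds as well, then iterating it gives $J_i=S_i$. With $J_i=S_i$, condition (a) is equivalent to the first-order condition \eqref{EQ:foc}, which reduces to $\lambda q_ic_i''(q_i)=S_{i+1}$.
\end{proof}

With identical agents, the ratio is constant, and we recover Theorem~2 of \citet{GHMO}. Changing the curvature of one agent's cost at $q_i$, while keeping its level and slope there, is enough to destroy that optimality.

\section{Optimal rules with branching}\label{SEC:branching}

We now let each agent recruit several others, so that the process can grow.

All agents have the same compact metric space of actions $A$ and the same finite set of results $Y$. The functions $c$ and $\pi(y\mid\cdot)$ are continuous, and some action costs nothing. Result $y$ adds value $v(y)\ge0$ and brings $n(y)\in\{0,1,\dots\}$ recruits. We assume that $v(y)>0$ whenever $n(y)>0$. We also assume that every action brings no recruit with probability at least $\varepsilon>0$. The initial value is $e\ge0$.

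Agents move one at a time. If $y_j$ is the result of agent $j$, the \textbf{queue} of agents waiting to move follows $Q_0=1$ and $Q_{j+1}=Q_j-1+n(y_j)$. The process ends when the queue is empty, or when $M$ agents, the whole \textbf{population}, have moved. Each agent knows her position $j$ and may observe any given function of the history. Let $\W_M$ be the supremum of welfare over all equilibrium profiles.

Let $\bar n(a)$ and $\bar v(a)$ be the means of $n$ and $v$ under action $a$. A bonus $t:Y\to\mathbb{R}_{\ge0}$ induces $a$ if $a$ maximizes the expected bonus minus the cost. Let $g(a)$ be the infimum of the expected bonus at $a$ over the bonuses that induce it. Since some action is free, $g\ge c$. A \textbf{mix} $\xi$ is a finitely supported distribution over actions with $g(a)<\infty$, and we extend $\bar n$, $\bar v$, $c$ and $g$ linearly to mixes. Define
\[
\Gamma=\sup_\xi\,\min\{\bar n(\xi)-1,\ \bar v(\xi)-g(\xi)\},\qquad
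w=\sup\{\bar v(\xi)-c(\xi):\ \bar n(\xi)\ge1,\ \bar v(\xi)\ge g(\xi)\}.
\]
Thus $\Gamma>0$ says that some mix more than replaces its members and more than pays for its incentives. In that case $w\ge\Gamma>0$.

Let $G_a(z)=\sum_y\pi(y\mid a)z^{n(y)}$. If all agents in an unlimited population use $a$, the process dies out with probability $\zeta_a$, the smallest fixed point of $G_a$ in $[0,1]$. We have $\zeta_a<1$ if and only if $\bar n(a)>1$. Moreover, $G_a(z)>z$ on $[0,\zeta_a)$ and $G_a(z)<z$ on $(\zeta_a,1)$ \citep[Chapter~I]{AN72}. Let $\zeta=\inf_{a\in A}\zeta_a$ and $\rho=1-\zeta$. So $\rho$ is the highest survival probability that the technology permits, regardless of costs and incentives.

\begin{theorem}\label{TH:branching}
Whatever the agents observe, the following hold.
\begin{enumerate}
\item[(a)] If $\Gamma<0$, the expected number of participants is at most $\max\{1,e\}/|\Gamma|$ in every equilibrium of every rule. Hence $\W_M$ is bounded.
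\item[(b)] If $\Gamma>0$, then $\lim_{M\to\infty}\W_M/M=\rho w>0$.
\end{enumerate}
If agents observe only their positions, the limit in (b) is attained by share rules in which an agent's rank and number of shares depend only on her position and her own result.
\end{theorem}

\begin{proof}
\textsc{Part I:} \textit{Accounting.}
Fix an equilibrium, an agent, and a signal that she observes with positive probability. Her action affects neither the history before her move nor, given her result, what follows. She therefore faces a bonus, namely her expected reward as a function of her result, and this bonus induces her action $a$. So she expects at least $g(a)$.

Let $\tau=\E|N|$, and let $\tau\xi(a)$ be the expected number of participants who choose $a$. Then $\xi$ is a mix. Whether an agent moves, and what she does, is settled before her result is drawn. Summing over agents,
\[
0\le\E Q_{|N|}=1+\tau(\bar n(\xi)-1),\qquad
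\tau g(\xi)\le\E V=e+\tau\bar v(\xi),\qquad
\W=e+\tau(\bar v(\xi)-c(\xi)).
\]
Hence both $\bar n(\xi)-1$ and $\bar v(\xi)-g(\xi)$ are at least $-\eta$, where $\eta=\max\{1,e\}/\tau$. So $\Gamma\ge-\eta$, which proves (a).

\medskip\noindent
\textsc{Part II:} \textit{Upper bound.}
Let $\Gamma>0$, so that $\zeta<1$. Choose a mix $\xi_0$ for which both terms in the definition of $\Gamma$ are at least $\Gamma/2$. The mix with weight $\eta/(\eta+\Gamma/2)$ on $\xi_0$ and the rest on $\xi$ satisfies the constraints that define $w$. As $\bar v(\xi_0)\ge c(\xi_0)$, it follows that $\bar v(\xi)-c(\xi)\le w(1+2\eta/\Gamma)$. Therefore
\[
\W\le w\tau+e+2w\max\{1,e\}/\Gamma .
\]
By Lemma~\ref{LE:size} in the Appendix, $\tau\le\rho M+o(M)$, uniformly over profiles. Thus $\limsup\W_M/M\le\rho w$.

\medskip\noindent
\textsc{Part III:} \textit{A plan.}
Fix $0<\delta<\min\{\rho,w\}$. The plan has $k$ founders, who get the process started, and followers, who sustain it.

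For the followers, take a nearly optimal mix in the definition of $w$, move it slightly towards $\xi_0$, and make its weights rational. This yields a mix $\xi$ with
\[
\bar n(\xi)>1,\qquad \bar v(\xi)>g(\xi),\qquad u\equiv\bar v(\xi)-c(\xi)>w-\delta .
\]
For each $a$ in its support, choose a bonus $t^a$ that induces $a$. Choose these so that $b$, defined as $\bar v(\xi)$ minus the average expected bonus, is positive. Form a finite cycle in which each action $a$ appears with frequency $\xi(a)$, in decreasing order of $\bar n$. Agents $k,k+1,\dots$ follow this cycle, with bonuses $t^a$. There is a constant $C$ such that, over any $j$ consecutive followers, the expected values net of bonuses sum to within $C$ of $bj$. Let $\chi(Q)$ be the probability that a queue of length $Q$ never empties when the cycle is repeated forever. By Lemma~\ref{LE:cycle} in the Appendix, $\chi(Q)>0$ for $Q\ge1$ and $\chi(Q)\to1$.

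For the founders, fix $z\in(\zeta,\zeta+\delta)$ and an action $a$ with $\zeta_a<z$, so that $G_a(z)<z$. Consider the bonus $\beta(1-z^{n(y)})$, and let $a^\circ$ be a best response to it. Then $G_{a^\circ}(z)\le G_a(z)+c(a)/\beta$. Fix $\beta$ so large that $G_{a^\circ}(z)<z$. Then $\zeta_{a^\circ}<z$. Agents $1,\dots,k-1$ receive this bonus and choose $a^\circ$. The initiator's bonus is the valuation $\Pi(y)$ after her result $y$, and she chooses a best response to it.

It remains to choose $k$, which will not depend on $M$. If everybody used $a^\circ$, the queue would survive with probability $1-\zeta_{a^\circ}>\rho-\delta$. By the law of large numbers, it would then tend to infinity. So for large $k$,
\begin{equation}\label{EQ:takeoff}
\E\,\chi(Q_k)\ge\rho-\delta\quad\text{when agents $0,\dots,k-1$ use $a^\circ$,}
\end{equation}
where $\chi(Q_k)=0$ if the process has died. A nonterminal history of length at least $k$ contains at least $k$ recruits. Its accumulated value is thus at least $k\min\{v(y)/n(y):n(y)>0\}$. We take $k$ so large that this also exceeds $C+\max_{a,y}t^a(y)$.

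\medskip\noindent
\textsc{Part IV:} \textit{The plan can be financed.}
We verify \eqref{EQ:solvent} for large $M$. After a follower's move, the valuation is at least the accumulated value minus $C$. By the choice of $k$, this covers her bonus.

Next, let $h$ be one of the finitely many histories of length between $1$ and $k$. Let $\varphi(h)$ be the probability that the plan never dies out from $h$ in an unlimited population. By bounded convergence,
\begin{equation}\label{EQ:valuation}
\Pi(h)=b\,\E\big[|N|\ \big|\ h\big]+O(1)=b\varphi(h)M+o(M).
\end{equation}
If $h$ is nonterminal, then $\varphi(h)>0$, because $a^\circ$ recruits with positive probability and $\chi(Q)>0$ for $Q\ge1$. So $\Pi(h)\ge\beta$ for large $M$. If $h$ is terminal, then $\Pi(h)=V\ge0$ and its last mover recruited nobody. Her bonus is then zero, unless she is the initiator. The initiator's bonus equals the valuation by construction. Thus \eqref{EQ:solvent} holds, and by Theorem~\ref{TH:solvency} some rule supports the plan when the history is public. Actions depend only on positions. The plan therefore remains an equilibrium when agents observe less, since they then have fewer deviations.

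Costs are bounded. So by \eqref{EQ:valuation}, the initiator's action gives an expectation of $\varphi$ that is at least that under $a^\circ$, up to $o(1)$. By \eqref{EQ:takeoff}, $\E|N|\ge(\rho-\delta)M-o(M)$. Consequently,
\[
\W_M\ge u\,\E|N|-O(1)\ge(w-\delta)(\rho-\delta)M-o(M).
\]
As $\delta$ is arbitrary, (b) follows. The last statement follows from Theorem~\ref{TH:shares}, since a record then consists of a position and a result.
\end{proof}

The founders may be promised far more than the process has produced when they act. Their shares are worth that much because of the surplus of the many followers who arrive if the process takes off. This is why $\rho$ does not depend on costs.

\begin{example}[Illustration of Theorem~\ref{TH:branching}]\label{EX:two}
Each agent approaches two people. Each of them joins independently with probability $q\in[0,\bar q]$, where $1/2<\bar q<1$. The agent chooses $q$ at cost $\gamma q^2$, with $\gamma>2$. As in \citet{GHMO}, $e=1$ and every recruit adds value $1$.

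Equal split pays $1$ per recruit and induces $q=1/\gamma$. The mean number of recruits is $2/\gamma<1$, so welfare is at most $(\gamma-1)/(\gamma-2)$, however large the population.

Now pay $\gamma$ for two recruits and nothing otherwise. This concentrates the reward on the most informative result, in the spirit of \citet{I90}. It makes every $q$ a best response, so $g=c$. As $c$ is convex, it suffices to consider single actions. We find $\Gamma<0$ for $\gamma>4$ and $\Gamma>0$ for $\gamma<4$. For $2<\gamma<4$, the value $w$ is attained at $q=1/2$, and
\[
\lim_{M\to\infty}\frac{\W_M}{M}=\Big(1-\Big(\frac{1-\bar q}{\bar q}\Big)^2\Big)\Big(1-\frac{\gamma}{4}\Big).
\]
Because $g=c$, the bound in Part~II applies to every profile with nonnegative welfare, whether or not it is an equilibrium. So the ratio of $\W_M$ to first-best welfare tends to one, while that of equal split tends to zero. \hfill$\circ$
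\end{example}

\section{Conclusions}\label{SEC:conclusions}

We have asked whether simple rules remain optimal in processes that must pay for their own incentives, once we leave the chain of identical agents. They do, provided that rewards are stated in shares. Each agent can be told, on the basis of her own record alone, how many shares she has earned and of what rank. Equal split is the case in which the share price never moves. In general the price does move, and this is what transfers value from later agents to earlier ones, or the reverse. The result offers one reason why equity and token issues are so common in ventures that nobody underwrites.

The results have limits. Agents are risk neutral. We ask that a rule support the desired profile, and we do not claim that the equilibrium is unique. The optimal number of shares depends on the technology, whereas equal split can be used without knowing it. Finally, Theorem~\ref{TH:branching} is asymptotic and leaves open the boundary case $\Gamma=0$.

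\section{Appendix}

Lemma~\ref{LE:ranks} turns a sequence of share numbers into ranks and share numbers. The differences $\theta_n(r)-\theta_n(r')$ need not converge for all pairs, so the sequence defines only a partial order on records.

\begin{lemma}\label{LE:ranks}
Let $\nu$ be a probability measure on $R$, and let $\theta_n:R\to\mathbb{R}$ be measurable. There are measurable $\kappa:R\to\mathbb{R}$ and $s:R\to(0,\infty)$ such that, for $\nu\otimes\nu$-almost all $(r,r')$,
\begin{enumerate}
\item[(i)] if $\theta_n(r)-\theta_n(r')\to+\infty$, then $\kappa(r)>\kappa(r')$;
\item[(ii)] if $\theta_n(r)-\theta_n(r')\to z\in\mathbb{R}$, then $\kappa(r)=\kappa(r')$ and $s(r)/s(r')=e^z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $r\succ r'$ in the case of (i), and $r\sim r'$ in the case of (ii). Both relations are measurable subsets of $R\times R$. The relation $\sim$ is an equivalence. The relation $\succ$ is asymmetric and transitive, and it is preserved when a record is replaced by an equivalent one. Define
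\[
l(r)=\nu\{r':r\succ r'\},\qquad u(r)=\nu\{r':r\succ r'\text{ or }r\sim r'\},\qquad\kappa=l+u .
\]
By Fubini's theorem, $\kappa$ is measurable. It is constant on equivalence classes. If $r\succ r'$, then $l(r')\le u(r')\le l(r)\le u(r)$. So $\kappa(r)\ge\kappa(r')$, and equality requires $l(r)=l(r')$.

Fix $r$, and let $Z=\{r':r\succ r'\text{ and }\kappa(r)=\kappa(r')\}$. For $r'\in Z$, the set of records below $r'$ is contained in the set of records below $r$ and has the same measure. The latter set contains $Z$. Hence $r'\succ r''$ for almost every $r''\in Z$. The relation $\succ$ therefore has measure $\nu(Z)^2$ in $Z\times Z$. By symmetry, so does its reverse. The two are disjoint, so $\nu(Z)=0$. By Fubini's theorem, (i) holds for almost all pairs.

At most countably many equivalence classes have positive measure. In each of them, pick a record $r_0$ and let $s(r)=\lim_ne^{\theta_n(r)-\theta_n(r_0)}$. Elsewhere, let $s=1$. Then $s$ is measurable, and (ii) can fail only for pairs that lie in a common class of measure zero. By Fubini's theorem, these pairs form a null set.
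\end{proof}

The remaining two lemmas concern the model of Section~\ref{SEC:branching}.

\begin{lemma}\label{LE:size}
For each integer $m\ge1$, each $M$ and each profile, $\E|N|\le(\rho+\zeta^m)M+m\varepsilon^{-m}$.
\end{lemma}

\begin{proof}
Continue the process beyond $M$ moves with an arbitrary action, and keep $Q_j=0$ once the queue is empty. For every action $a$, we have $0<\zeta\le\zeta_a$ and so $G_a(\zeta)\ge\zeta$. Hence $\zeta^{Q_j}$ is a submartingale, and
\[
\zeta\le\E\,\zeta^{Q_j}\le\Prob(Q_j=0)+\Prob(0<Q_j\le m)+\zeta^m .
\]
From a queue of length between $1$ and $m$, the process dies within $m$ moves with probability at least $\varepsilon^m$. On any path, there are at most $m$ dates at which the process is alive and will die within $m$ moves. Therefore $\varepsilon^m\sum_j\Prob(0<Q_j\le m)\le m$. The claim follows from $\E|N|=\sum_{j<M}\Prob(Q_j>0)$.
\end{proof}

\begin{lemma}\label{LE:cycle}
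Let $a_1,\dots,a_l$ be actions with $\bar n(a_1)\ge\dots\ge\bar n(a_l)$ and $\sum_j\bar n(a_j)>l$. Let $\chi(Q)$ be the probability that a queue of length $Q$ never empties when this cycle is repeated forever. Then $\chi(Q)>0$ for all $Q\ge1$, and $\chi(Q)\to1$ as $Q\to\infty$.
\end{lemma}

\begin{proof}
Draw independent results $y_1,y_2,\dots$ along the repeated cycle. The partial sums of $n(y_j)-1$ have bounded increments and a positive mean over each cycle. By the law of large numbers they tend to $+\infty$, so their infimum is finite almost surely. Hence $\chi(Q)\to1$.

The numbers $\bar n(a_j)-1$ decrease along the cycle and have a positive sum, so all their partial sums are positive. For any given number of cycles, there is a positive probability that every agent recruits at least her mean. On this event the queue does not empty, and with enough cycles it reaches a length at which $\chi$ is positive. Hence $\chi(Q)>0$ for $Q\ge1$.
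\end{proof}

\begin{thebibliography}{99}

\bibitem[Agrawal et~al.(2018)]{AZM18}
Agrawal, S., M.~Zadimoghaddam, and V.~Mirrokni (2018): ``Proportional allocation: Simple, distributed, and diverse matching with high entropy,'' \textit{International Conference on Machine Learning}.

\bibitem[Athreya and Ney(1972)]{AN72}
Athreya, K.~B., and P.~E. Ney (1972): \textit{Branching Processes}, Springer.

\bibitem[Azrieli and Rehbeck(2022)]{AR22}
Azrieli, Y., and J.~Rehbeck (2022): ``Marginal stochastic choice,'' working paper.

\bibitem[Border(1991)]{B91}
Border, K.~C. (1991): ``Implementation of reduced form auctions: A geometric approach,'' \textit{Econometrica}, 59, 1175--1187.

\bibitem[Csisz\'ar(1975)]{C75}
Csisz\'ar, I. (1975): ``$I$-divergence geometry of probability distributions and minimization problems,'' \textit{Annals of Probability}, 3, 146--158.

\bibitem[Dughmi et~al.(2018)]{DKQ}
Dughmi, S., D.~Kempe, and R.~Qiang (2018): ``Alea iacta est: Auctions, persuasion, interim rules, and dice,'' arXiv:1811.11417.

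\bibitem[Goel and Hann-Caruthers(2024)]{GHC}
Goel, S., and W.~Hann-Caruthers (2024): ``Multi-agent contract design with a budget,'' arXiv:2402.15890.

\bibitem[Green and Scotchmer(1995)]{GS95}
Green, J.~R., and S.~Scotchmer (1995): ``On the division of profit in sequential innovation,'' \textit{RAND Journal of Economics}, 26, 20--33.

\bibitem[Gudmundsson et~al.(2023)]{GHMO}
Gudmundsson, J., J.~L. Hougaard, J.~D. Moreno-Ternero, and L.~P. {\O}sterdal (2023): ``Successive incentives,'' arXiv:2311.12494.

\bibitem[Hart and Holmstr\"om(1987)]{HH87}
Hart, O., and B.~Holmstr\"om (1987): ``The theory of contracts,'' in \textit{Advances in Economic Theory: Fifth World Congress}, Cambridge University Press.

\bibitem[Holmstr\"om(1979)]{H79}
Holmstr\"om, B. (1979): ``Moral hazard and observability,'' \textit{Bell Journal of Economics}, 10, 74--91.

\bibitem[Holmstr\"om(1982)]{H82}
Holmstr\"om, B. (1982): ``Moral hazard in teams,'' \textit{Bell Journal of Economics}, 13, 324--340.

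\bibitem[Hougaard et~al.(2022)]{HMO22}
Hougaard, J.~L., J.~D. Moreno-Ternero, and L.~P. {\O}sterdal (2022): ``Optimal management of evolving hierarchies,'' \textit{Management Science}, 68.

\bibitem[Innes(1990)]{I90}
Innes, R.~D. (1990): ``Limited liability and incentive contracting with ex-ante action choices,'' \textit{Journal of Economic Theory}, 52, 45--67.

\bibitem[Kirkegaard(2023)]{K23}
Kirkegaard, R. (2023): ``Contest design with stochastic performance,'' \textit{American Economic Journal: Microeconomics}, 15.

\bibitem[Kleinberg and Raghavan(2005)]{KR05}
Kleinberg, J., and P.~Raghavan (2005): ``Query incentive networks,'' \textit{IEEE Symposium on Foundations of Computer Science}.

\bibitem[Legros and Matthews(1993)]{LM93}
Legros, P., and S.~A. Matthews (1993): ``Efficient and nearly-efficient partnerships,'' \textit{Review of Economic Studies}, 60, 599--611.

\bibitem[Lobel et~al.(2017)]{LSV17}
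Lobel, I., E.~Sadler, and L.~R. Varshney (2017): ``Customer referral incentives and social media,'' \textit{Management Science}, 63.

\bibitem[Luenberger(1969)]{L69}
Luenberger, D.~G. (1969): \textit{Optimization by Vector Space Methods}, Wiley.

\bibitem[Mannor and Xu(2012)]{MX12}
Mannor, S., and K.~Xu (2012): ``Go viral, or not: Rate-optimal control for resource-constrained branching processes,'' arXiv:1203.1072.

\bibitem[Marcet and Marimon(2019)]{MM19}
Marcet, A., and R.~Marimon (2019): ``Recursive contracts,'' \textit{Econometrica}, 87, 1589--1631.

\bibitem[Monderer et~al.(1992)]{MSS92}
Monderer, D., D.~Samet, and L.~S. Shapley (1992): ``Weighted values and the core,'' \textit{International Journal of Game Theory}, 21, 27--39.

\bibitem[Neoh et~al.(2026)]{N26}
Neoh, T.~Y., D.~Choo, M.~Dutz, Y.~Pan, A.~Blum, \'E.~Tardos, and M.~Tambe (2026): ``Mechanism design for public health referrals,'' arXiv:2611.39118.

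\bibitem[Pickard et~al.(2011)]{P11}
Pickard, G., W.~Pan, I.~Rahwan, M.~Cebrian, R.~Crane, A.~Madan, and A.~Pentland (2011): ``Time-critical social mobilization,'' \textit{Science}, 334, 509--512.

\bibitem[Sinkhorn(1964)]{Si64}
Sinkhorn, R. (1964): ``A relationship between arbitrary positive matrices and doubly stochastic matrices,'' \textit{Annals of Mathematical Statistics}, 35, 876--879.

\bibitem[Strausz(1999)]{S99}
Strausz, R. (1999): ``Efficiency in sequential partnerships,'' \textit{Journal of Economic Theory}, 85, 140--156.

\bibitem[Whitmeyer and Zhao(2026)]{WZ26}
Whitmeyer, M., and Z.~Zhao (2026): ``The dividing-the-pie order,'' arXiv:2612.33092.

\bibitem[Winter(2006)]{W06}
Winter, E. (2006): ``Optimal incentives for sequential production processes,'' \textit{RAND Journal of Economics}, 37, 376--390.

\end{thebibliography}

\end{document}
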